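\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that the converse to Borsuk's result on fans fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broom is a 1-dimensional continuum covered by arcs that share one end-point and are otherwise disjoint. Vejnar showed that a broom need not be a fan, by embedding certain two-to-one images of the Cantor set into brooms that contain circles. We give a short proof of his theorem, in which the space is defined by one formula and the arcs are chosen greedily. The proof applies to every compact metrizable space of dimension at most one.
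\end{abstract}

\section{Introduction}

A fan is a dendroid with a single branching point. It follows from Borsuk's work \cite{Borsuk} that a fan is 1-dimensional and is covered by arcs that pairwise meet only in the branching point. Borsuk later called spaces with these two properties \textbf{brooms} \cite{BorsukBrooms}. Bani\v{c}, Erceg, Jeli\'c, Kennedy and Nall asked whether all brooms are fans \cite[Problem 3.4]{phans}; see also \cite{Lipham}. A fan contains no simple closed curve, so the following theorem of Vejnar \cite[Theorem 2]{Vejnar} shows that the answer is no.

\begin{theorem}[Vejnar]\label{vejnarthm}
Suppose that a continuum $T$ is the image of the Cantor set under a continuous map $f$ whose fibers have at most two points, all but countably many of them being singletons. Then some broom contains both a homeomorphic copy of $T$ and a simple closed curve.
\end{theorem}

The proof in \cite{Vejnar} starts by attaching a Cantor fan to $T$ along $f$. Each two-point fiber leaves behind a piece of a leg that no arc covers. These pieces are covered by gluing in copies of an auxiliary continuum, which leave pieces of their own, and the gluing continues along an infinitely branching tree.

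We also start from a Cantor fan attached to $T$, but we let its legs branch at every rational height. There are then so many arcs from each point to the top that we can choose them one at a time and never get stuck. No auxiliary continuum or iterated gluing is needed. The sizes of the fibers of $f$ play no role either, so we obtain more.

\begin{theorem}\label{mainthm}
Let $T$ be a nonempty compact metrizable space of dimension at most $1$. Then there are a 1-dimensional continuum $X$, a point $t\in X$ and an infinite family $\mathcal L$ of arcs such that
\begin{itemize}[noitemsep]
\item $X=\bigcup\mathcal L$,
\item every arc in $\mathcal L$ has $t$ as an end-point,
\item any two distinct arcs in $\mathcal L$ meet exactly in $t$,
\item both $T$ and the circle embed into $X$.
\end{itemize}
\end{theorem}

Since passing to a subspace cannot raise the dimension, we get a characterization.

\begin{corollary}
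A compact metrizable space embeds into a broom if and only if its dimension is at most $1$.
\end{corollary}

Both ingredients of the proof have precedents. The greedy transfinite choice is the method by which Conway and Croft partitioned $\mathbb R^3$ into congruent circles \cite{ConwayCroft}; see also \cite{JonssonWastlund}. Spaces that branch at a dense set of heights are familiar from the universal smooth dendroid of Mohler and Nikiel \cite{MohlerNikiel} and from Laakso spaces \cite{Laakso}. We use no results from these papers.

\section{Preliminaries}

We write $I=[0,1]$, $C\subseteq I$ for the middle-third Cantor set, $\mathfrak c$ for the cardinality of $C$, and $r^+=\max\{r,0\}$. By a continuum we mean a nonempty compact connected metrizable space. The points of an arc other than its end-points are called \emph{inner}. A space has dimension at most $0$ if its clopen sets form a base, and dimension at most $1$ if it has a base of open sets whose boundaries have dimension at most $0$.

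\begin{definition}
A \emph{broom} is a 1-dimensional continuum that is the union of at least three arcs which have a common end-point $t$ and pairwise intersect exactly in $t$.
\end{definition}

Every nonempty compact metrizable space embeds into the Hilbert cube $I^{\mathbb N}$ and is a continuous image of $C$ \cite[Theorems 4.14 and 4.18]{Kechris}. We also need two textbook facts about dimension. The first is a case of the countable sum theorem \cite[Theorem 1.5.3]{Engelking}.

\begin{lemma}\label{sum}
If a separable metrizable space is covered by countably many closed sets of dimension at most $1$, then it has dimension at most $1$.
\end{lemma}

The second is the simplest case of Hurewicz's theorem on dimension-lowering maps \cite[Theorem 1.12.4]{Engelking}. We recall its proof for completeness.

\begin{lemma}\label{light}
If a compact metrizable space $K$ admits a continuous map $h:K\to\mathbb R$ whose fibers have dimension at most $0$, then $K$ has dimension at most $1$.
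\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of $x\in K$. The fiber through $x$ splits into two disjoint compact sets, one of which contains $x$ and lies in $U$. So this fiber is covered by disjoint open sets $U_1,U_2$ with $x\in U_1\subseteq U$. By compactness, $h^{-1}([u,v])\subseteq U_1\cup U_2$ for some $u<h(x)<v$. The boundary of the neighborhood $U_1\cap h^{-1}((u,v))$ of $x$ then lies in $h^{-1}(\{u,v\})$, which has dimension at most $0$.
\end{proof}

\section{Proof of Theorems \ref{vejnarthm} and \ref{mainthm}}

We prove Theorem \ref{mainthm} and deduce Theorem \ref{vejnarthm} in the last step.

\subsubsection*{The continuum $X$}

Assume that $T\subseteq I^{\mathbb N}$, fix a continuous surjection $f:C\to T$, and put $Q=\mathbb Q\cap[0,1)$. For $a=(a_q)_{q\in Q}\in C^Q$ and $s\in I$ define
\[
\varphi(a,s)=\Bigl(s,\ \ (1-s)f(a_0),\ \ \bigl((1-s)(s-q)^+a_q\bigr)_{q\in Q}\Bigr)\in I\times I^{\mathbb N}\times I^Q .
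\]
Let $X=\varphi(C^Q\times I)$, and let $h:X\to I$ be the first coordinate, which we call the \emph{height}. The levels of $X$ can be read off from the formula. The level $h^{-1}(0)=\{0\}\times T\times\{0\}$ is a copy of $T$. The level $h^{-1}(1)$ is a single point, which we call $t$. For $0<s<1$ we have
\begin{equation}\label{level}
\varphi(a,s)=\varphi(b,s)\quad\Longleftrightarrow\quad a_q=b_q\ \text{ for all } q\in Q\cap[0,s).
\end{equation}

The map $\varphi$ is continuous, so $X$ is compact and metrizable. Each path $s\mapsto\varphi(a,s)$ is injective and ends at $t$. These paths cover $X$, so $X$ is a continuum.

\subsubsection*{Colored arcs}

Let $0<s<1$ and $c\in C$. We say that the point $\varphi(a,s)$ has \emph{color} $c$ if there is $u\in[0,s)$ such that $a_q=c$ for all $q\in Q\cap(u,s)$. By \eqref{level}, this depends only on the point and not on $a$. As $Q$ is dense in $I$, a point has at most one color. Points of height $0$ or $1$ have no color. The key property of $X$ is the following.
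\begin{quote}
$(*)$\quad For every $x\in X\setminus\{t\}$ and every $c\in C$, there is an arc $L(x,c)\subseteq X$ from $x$ to $t$ whose inner points all have color $c$.
\end{quote}
Indeed, write $x=\varphi(a,s)$, where $s<1$. Put $b_q=a_q$ for $q\le s$ and $b_q=c$ for $q>s$. Then $\varphi(b,s)=x$, and $\varphi(b,r)$ has color $c$ whenever $s<r<1$. So $L(x,c)=\varphi(\{b\}\times[s,1])$ is as required.

At most two colors occur on $L(x,c)$, namely $c$ and the color of $x$, if it has one.

\subsubsection*{The family of arcs $\mathcal L$}

Enumerate $X\setminus\{t\}$ as $\{x_\alpha:\alpha<\mathfrak c\}$. We go through this list by transfinite recursion, choosing at most one arc at each step.

If $x_\alpha$ lies on an arc chosen earlier, do nothing. Otherwise, note that fewer than $\mathfrak c$ arcs have been chosen so far, each carrying at most two colors. Hence some $c\in C$ is not the color of any of their points. Choose the arc $L(x_\alpha,c)$. It meets the earlier arcs only in $t$, because $x_\alpha$ is not on them and its inner points have color $c$.

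Let $\mathcal L$ be the family of all chosen arcs. They have $t$ as an end-point, they pairwise meet exactly in $t$, and they cover $X$, since $x_\alpha$ is covered after step $\alpha$. By $(*)$, every color occurs in $X$, so $\mathcal L$ is infinite.

\subsubsection*{A simple closed curve in $X$}

Take any $x\ne t$ and two different colors $c,d$. The arcs $L(x,c)$ and $L(x,d)$ have the same end-points and no common inner point, so their union is a simple closed curve.

\subsubsection*{The dimension of $X$}

By \eqref{level} and compactness, the level $h^{-1}(s)$ is homeomorphic to $C^{Q\cap[0,s)}$ for $0<s<1$. Thus every level of positive height is 0-dimensional. By Lemma \ref{light}, each of the compact sets $h^{-1}([1/n,1])$, $n\ge 1$, has dimension at most $1$. Together with the copy $h^{-1}(0)$ of $T$ they cover $X$, so $X$ has dimension at most $1$ by Lemma \ref{sum}. Since $X$ contains an arc, its dimension is exactly $1$. This proves Theorem \ref{mainthm}.\qed

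\subsubsection*{Deduction of Theorem \ref{vejnarthm}}

Let $T$ and $f$ be as in Theorem \ref{vejnarthm}. We only need to check that $T$ has dimension at most $1$. Given an open set $U\subseteq T$ and $y\in U$, take a clopen set $D\subseteq C$ with $f^{-1}(y)\subseteq D\subseteq f^{-1}(U)$. The set $V=T\setminus f(C\setminus D)$ is open, and $y\in V\subseteq f(D)\subseteq U$. Its boundary lies in $f(D)\cap f(C\setminus D)$. Every point of this intersection has two preimages, so the boundary is countable and therefore has dimension at most $0$.\qed

\section{Concluding remarks and questions}

\begin{remark}
The last step shows that the continua in Theorem \ref{vejnarthm} have a base of open sets with countable boundaries. Theorem \ref{mainthm} also covers continua that have no such base, such as the Sierpi\'nski carpet and the Menger curve.
\end{remark}

\begin{remark}
Vejnar asked whether a broom can have two different witnessing families of arcs \cite[Question 11]{Vejnar}. Our space $X$ does. The recursion may begin with $L(x_0,c)$ for any color $c$, and no witnessing family contains two of these arcs, since they meet in both $x_0$ and $t$.
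\end{remark}

\begin{remark}
The transfinite recursion can be replaced by an explicit rule, modeled on K\"onig's proof of the Cantor--Bernstein theorem \cite{Konig}. For $x\ne t$, put $e(x)=1$ if $x$ has color $0$, and $e(x)=0$ otherwise. Thus $x$ never has color $e(x)$. Let $L_x=L(x,e(x))$, where for definiteness we represent $x=\varphi(a,s)$ with the least possible $a_s$ if $s\in Q$. Call $x$ a \emph{parent} of each inner point $y$ of $L_x$. For such $y$ we have $e(y)=1-e(x)$.

A point has at most one parent. Indeed, write $y=\varphi(b,r)$ with $b$ as in the construction of $L_x$. Then $h(x)$ is the least $u\in[0,r)$ such that $b$ is constant on $Q\cap(u,r)$, because a smaller $u$ would give $x$ the color $e(x)$. Also $x=\varphi(b,h(x))$. By \eqref{level}, this determines $x$ from $y$.

Let $S$ consist of the points of $X\setminus\{t\}$ with a finite even number of ancestors (possibly none), together with the points $x$ that have infinitely many ancestors and satisfy $e(x)=0$. A point without a parent belongs to $S$. Of any other point and its parent, exactly one belongs to $S$. Hence every $y\ne t$ lies on $L_x$ for exactly one $x\in S$, and we may take $\mathcal L=\{L_x:x\in S\}$.
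\end{remark}

Two further questions from \cite{Vejnar} are not settled here: whether a planar broom must be a fan, and whether a broom with the fixed point property must be a fan.

\end{document}
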